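\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\id}{id}

\title{Quantitative Stability of the Moment Measure Problem\\ via Midpoint Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A log-concave density is determined, up to translation, by its moment measure. Bonnet and Rubinstein made this quantitative, relying on the sharp stability of the Pr\'ekopa--Leindler inequality. We give a short proof of their estimate that takes no stability theorem as an input. The idea is to parametrize a Brenier map by the midpoints of its transport segments. The displacement is then a $1$-Lipschitz vector field, and the Pr\'ekopa--Leindler deficit bounds its Dirichlet energy for a log-concave weight. The proof also shows that one of the two moment bounds in the original statement is not needed.
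\end{abstract}

\tableofcontents

\section{Introduction}

Let $\psi\colon\RR^d\to\RR\cup\{\infty\}$ be convex, with $0<\int e^{-\psi}<\infty$. Its \emph{moment measure} is
\[
\mm(\psi):=(\nabla\psi)_\#(e^{-\psi(x)}\,dx),
\]
and the \emph{moment measure problem} (MMP) asks to recover $\psi$ from $\mm(\psi)$. One calls $\psi$ \emph{essentially continuous} if it is lower semicontinuous and its discontinuity set is $\mathcal H^{d-1}$-negligible. Cordero-Erausquin--Klartag \cite[Theorem~2]{CK} proved that every measure $\mu$ of finite positive mass that is centered (so that it has finite first moments) and not supported on a hyperplane equals $\mm(\psi_\mu)$ for an essentially continuous convex function $\psi_\mu$, unique up to translation. This article concerns the dependence of $\psi_\mu$ on $\mu$.

\subsection{Stability for the MMP}

The distance from $\mu$ to being supported on a hyperplane is measured by
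\[
r(\mu):=\frac1{\mu(\RR^d)}\min_{w\in S^{d-1}}\int|\<w,y\>|\,d\mu(y)>0.
\]
Write $W_1$ for the $1$-Wasserstein distance between measures of equal mass, and set
\[
\omega(t):=\big[t\log(1+1/t)\big]^{1/2},\qquad t>0.
\]

\begin{theorem}\label{thm:main}
Let $\mu\ne\nu$ be centered measures on $\RR^d$ of the same mass $m\in(0,\infty)$, neither of which is supported on a hyperplane. There is $v\in\RR^d$ such that
\begin{equation}\label{eq:main}
\|e^{-\psi_\mu}-e^{-\psi_\nu(\,\cdot\,-v)}\|_{L^1}\lesssim m\,\omega\Big(\frac{W_1(\mu,\nu)}{m\,r(\mu)}\Big).
\end{equation}
Consequently, for all $0<r\le r(\mu)$ and $R\ge m^{-1}\int|y|\,d\mu(y)$,
\begin{equation}\label{eq:BR}
\|e^{-\psi_\mu}-e^{-\psi_\nu(\,\cdot\,-v)}\|_{L^1}\lesssim \sqrt{\frac Rr}\;m\left[\frac{W_1(\mu,\nu)}{mR}\log\Big(1+\frac{mR}{W_1(\mu,\nu)}\Big)\right]^{1/2}.
\end{equation}
\end{theorem}

\paragraph{Notation.}
The constants implied by $\lesssim$ depend on $d$ only. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $B_L$ for the open ball of radius $L$ about the origin, and $\varphi^*$ for the Legendre transform. Log-concave functions are taken upper semicontinuous. Integrals are over $\RR^d$ and against Lebesgue measure unless indicated otherwise.

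\medskip
We make three comments on the statement and its proof.
\begin{itemize}
\item Estimate \eqref{eq:BR} is the theorem of Bonnet--Rubinstein \cite[Theorem~1.3]{BR}, with the dependence on $R/r$ made explicit. Estimate \eqref{eq:main} does not involve $R$. We do not improve the exponent or the logarithm.
\item The external inputs are the existence theorem above, the variational inequality of \cite{CK} (Theorem~\ref{thm:CK}), the theorems of Brenier and John, and the area formula. All of them are recalled here, and none is a stability statement.
\item The heart of the argument is the pointwise inequality \eqref{eq:key}. Since it involves only Lipschitz maps, no regularization, Monge--Amp\`ere regularity or $BV$ calculus is required.
\end{itemize}

\subsection{Relation to other work}

The proof in \cite{BR} has three ingredients: the sharp stability of the Pr\'ekopa--Leindler inequality, due to Figalli--van Hintum--Tiba \cite{FHT}; an auxiliary MMP on a compact set, with its own existence, stability and error estimates; and a growth estimate for $\psi_\mu$ obtained from the Borsuk--Ulam theorem. We keep the strategy of \cite{BR}, which is to play a Pr\'ekopa--Leindler deficit against $W_1$ on a ball of logarithmic radius. Our truncated Legendre transforms also appear there, as competitors. However, the first ingredient is replaced by the direct proof of Proposition~\ref{prop:convexity}, the second disappears, and the third is replaced by the few lines proving Proposition~\ref{prop:tail}.

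As a statement, Proposition~\ref{prop:convexity} is a special case of the result of \cite{FHT}; our contribution is its proof. The simplest earlier proof of sharp Pr\'ekopa--Leindler stability that we know is the recent one of Machado--Ramos \cite{MR2}. They match heights by a one-dimensional transport, apply a quantitative Brunn--Minkowski theorem in $\RR^{d+1}$ to overlapping pieces of the epigraphs, and reconcile the resulting translations. Both \cite{FHT} and \cite{MR2} treat more general situations than we need. We use one transport map and one translation, and we do not invoke Brunn--Minkowski stability.

The transport proof of the Pr\'ekopa--Leindler inequality is due to McCann \cite{McCann}. The scheme of bounding the differential of a Brenier map by a deficit, and then applying a Poincar\'e or trace inequality in John position, comes from Figalli--Maggi--Pratelli \cite{FMP09,FMP10}; see also \cite{CE} for log-concave measures. The Lipschitz parametrization of a monotone map is Minty's \cite{Minty}; see also \cite{AA}. What we add is that running this scheme in Minty's coordinates, with the majorant $h$ as the weight, yields a quadratic energy bound at once, and that a radial change of variables then takes the place of the trace inequality.

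Stability of the MMP is also studied by Machado--Ramos \cite{MR1}, who use \cite{FHT} and treat in particular compact domains, and by Han--Zhu \cite{HZ}, who prove a Lipschitz bound in $W_2$ when both potentials are strongly convex.

\subsection{Outline}

Section~\ref{sec:background} collects the background material. Section~\ref{sec:stability} establishes a convexity estimate, the displacement estimate on which it rests, and a tail estimate, and ends with the proof of Theorem~\ref{thm:main}.

\section{Moment measures and log-concave functions}\label{sec:background}

\subsection{Variational formulation}

We use the following case of \cite[Proposition~7 and Theorem~8]{CK}. It is the inequality behind the uniqueness of $\psi_\mu$, and it is likewise the starting point of \cite{BR}.

\begin{theorem}\label{thm:CK}
Let $\psi$ be an essentially continuous convex function with $\int e^{-\psi}=1$, and let $\mu=\mm(\psi)$. Then $\psi^*$ is $\mu$-integrable, and every Lipschitz convex function $\varphi\colon\RR^d\to\RR$ satisfies
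\[
\log\int e^{-\varphi^*}\le\int(\varphi-\psi^*)\,d\mu.
\]
\end{theorem}

\subsection{Changes of variables}

For a locally Lipschitz map $T\colon\RR^d\to\RR^d$, a Borel set $E$ and a Borel function $g\ge0$, the area formula \cite[Chapter~3]{EG} reads
\begin{equation}\label{eq:area}
\int_E (g\circ T)\,|\det DT|=\int g(y)\,\#\big(E\cap T^{-1}(y)\big)\,dy.
\end{equation}

A log-concave function $h$ with $0<\int h<\infty$ is bounded. We say that it is \emph{in John position} if, with $M=\sup h$,
\begin{equation}\label{eq:john}
h\ge M/e\ \text{ on }B_1,\qquad h(x)\le Me^{1-|x|/(6d)}\ \text{ on }\RR^d.
\end{equation}
In that case
\begin{equation}\label{eq:moments}
\int(1+|x|)^2h\lesssim M\lesssim\int h.
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:john}
If $h$ is log-concave and $0<\int h<\infty$, then $h\circ S$ is in John position for some invertible affine map $S$.
\end{lemma}

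\begin{proof}
Assume $M=1$ and pick $x_0$ with $h(x_0)\ge e^{-1/2}$. The convex set $K=\{h\ge1/e\}$ has finite volume. Its volume is positive, since for every $c>0$ it contains a small homothetic copy of $\{h\ge c\}$. So $K$ is a convex body, and by John's theorem \cite{John} an affine change of variables gives $B_1\subset K\subset\overline{B_d}$. If $t:=3d/|x-x_0|\le1$, then $(1-t)x_0+tx\notin K$. Hence $e^{-1/2}h(x)^t\le e^{-1}$, that is, $h(x)\le e^{-|x-x_0|/(6d)}$. As $h\le1$, we get $h(x)\le e^{1/2-|x-x_0|/(6d)}$ for all $x$, and $|x_0|\le d$ gives \eqref{eq:john}.
\end{proof}

\section{Stability estimate for the MMP}\label{sec:stability}

\subsection{Convexity estimate}

\begin{proposition}\label{prop:convexity}
Let $f_-,f_+$ be compactly supported probability densities, let $\delta\ge0$, and let $h$ be a log-concave function such that
\[
h\Big(\frac{x+y}2\Big)\ge\sqrt{f_-(x)f_+(y)}\quad\text{for all }x,y\in\RR^d,\qquad \int h\le1+\delta.
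\]
Then $\|f_--f_+(\,\cdot\,-v)\|_{L^1}\lesssim\sqrt\delta$ for some $v\in\RR^d$.
\end{proposition}

The last step of the proof uses Proposition~\ref{prop:displacement}, which is proved independently in the next subsection.

\begin{proof}
We may assume $\delta\le1$. The hypotheses force $\int h>0$, and the statement is unchanged when each of the three functions $f$ is replaced by $|\det DS|\,f\circ S$ with $S$ affine and invertible. So we may assume that $h$ is in John position.

\emph{Step 1: midpoint coordinates.}
By Brenier's theorem \cite{Brenier}, there is a lower semicontinuous convex function $u$ with $(\nabla u)_\#f_-=f_+$. For every $z\in\RR^d$, the inclusion $2z\in x+\partial u(x)$ has exactly one solution, namely $x=\nabla q(2z)$ with $q=(u+|\cdot|^2/2)^*$. Write this solution as $z-\theta(z)$, and put
\[
T_\pm:=\id\pm\,\theta,\qquad\text{so that}\qquad T_+(z)\in\partial u(T_-(z)).
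\]
Monotonicity of $\partial u$ gives
\[
0\le\<T_+(z)-T_+(z'),T_-(z)-T_-(z')\>=|z-z'|^2-|\theta(z)-\theta(z')|^2.
\]
Thus $\theta$ is $1$-Lipschitz. It is also a gradient, so almost everywhere $D\theta$ is symmetric with eigenvalues in $[-1,1]$, and $J_\pm:=\det(I\pm D\theta)\ge0$.

Each $T_\pm$ is the gradient of a convex function, so its fibers are convex. By \eqref{eq:area}, almost every fiber meets each ball in a finite set, and therefore has at most one point. Hence \eqref{eq:area} becomes
\begin{equation}\label{eq:change}
\int_E(g\circ T_\pm)\,J_\pm=\int_{T_\pm(E)}g.
\end{equation}

\emph{Step 2: the energy bound.}
Let $\sigma$ be the pushforward of $f_-$ by $x\mapsto(x+\nabla u(x))/2$. If $z=(x+\nabla u(x))/2$, then $T_-(z)=x$ and $T_+(z)=\nabla u(x)$. Therefore $(T_\pm)_\#\sigma=f_\pm$, and for every compact set $E$,
\[
\sigma(E)\le\int_{T_\pm(E)}f_\pm=\int_E(f_\pm\circ T_\pm)\,J_\pm.
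\]
So $\sigma$ has a density, also denoted by $\sigma$, and $\sigma\le(f_\pm\circ T_\pm)J_\pm$ almost everywhere for both signs. Take the geometric mean of these two bounds. Since $z$ is the midpoint of $T_-(z)$ and $T_+(z)$, we obtain
\begin{equation}\label{eq:key}
\sigma\le h\,\sqrt{\det\big(I-(D\theta)^2\big)}\le h\,\Big(1-\frac12\|D\theta\|^2\Big).
\end{equation}
Integrating gives $\int\|D\theta\|^2h\le2\delta$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{equation}\label{eq:energy}
\int(1+|z|)\,\|D\theta\|\,h\lesssim\sqrt\delta.
\end{equation}

\emph{Step 3: comparison of $f_\pm$ with $h$.}
Let $a=\int\theta h/\int h$. Replacing $\theta$ by $\theta-a$ and $f_\pm$ by $f_\pm(\,\cdot\,\pm a)$ preserves $(T_\pm)_\#\sigma=f_\pm$ as well as \eqref{eq:change}--\eqref{eq:energy}. So we may assume $\int\theta h=0$. Fix a sign, and let $A=\{f_\pm>h\}$ and $E=T_\pm^{-1}(A)$. Using $\sigma\le h$ and \eqref{eq:change}, and then Proposition~\ref{prop:displacement} for $\pm\theta$ together with \eqref{eq:energy},
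\[
\int(f_\pm-h)_+=\sigma(E)-\int_Ah\le\int_E\big(h-(h\circ T_\pm)J_\pm\big)\lesssim\sqrt\delta.
\]
Hence $\|f_\pm-h\|_{L^1}\le2\int(f_\pm-h)_++\delta\lesssim\sqrt\delta$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Displacement estimate}

\begin{proposition}\label{prop:displacement}
Let $h$ be log-concave and in John position. Let $\theta\colon\RR^d\to\RR^d$ be $1$-Lipschitz with $\int\theta h=0$, and let $T=\id+\,\theta$. Then
\[
\int\big(h-(h\circ T)\,|\det DT|\big)_+\lesssim\int(1+|z|)\,\|D\theta\|\,h.
\]
\end{proposition}

The idea is that a displacement by $\theta$ lowers $h$ no more than a radial dilation of comparable size does. We also use a Poincar\'e inequality, Lemma~\ref{lem:poincare} below.

\begin{proof}
Normalize $\sup h=1$, and define
\[
\lambda(z):=1+\min\{2|\theta(z)|,1\}\in[1,2],\qquad k(z):=\frac{h(\lambda(z)z)}{\lambda(z)}.
\]
For $b\in B_1$, log-concavity, \eqref{eq:john} and the inequality $\log\lambda\ge1-1/\lambda$ give
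\[
h\big(z+(1-1/\lambda)\,b\big)\ge h(\lambda z)^{1/\lambda}\,e^{-(1-1/\lambda)}\ge k(z).
\]
Taking $b=0$ shows that $k\le h$. If $|\theta(z)|<1/2$, then $\theta(z)\in(1-1/\lambda)B_1$, so $k(z)\le h(T(z))$. If $|\theta(z)|\ge1/2$, then $h(z)\le2|\theta(z)|h(z)$. In both cases,
\[
(h-h\circ T)_+\le h-k+2|\theta|h.
\]
Moreover, $J:=|\det DT|\ge(1-\|D\theta\|)^d\ge1-d\|D\theta\|$. As $(s-s'J)_+\le(s-s')_++s(1-J)_+$ for all $s,s'\ge0$, we deduce
\begin{equation}\label{eq:pointwise}
\big(h-(h\circ T)J\big)_+\le h-k+2|\theta|h+d\|D\theta\|h.
\end{equation}

The locally Lipschitz map $z\mapsto\lambda(z)z$ is onto, by the intermediate value theorem on each ray. Its Jacobian is $\lambda^{d-1}(\lambda+\<z,\nabla\lambda\>)$, so \eqref{eq:area} yields
\[
\int h\le\int k\,\lambda^d\big(\lambda+|z|\,|\nabla\lambda|\big).
\]
Since $k\le h$, $\lambda^{d+1}-1\lesssim|\theta|$ and $|\nabla\lambda|\le2\|D\theta\|$, it follows that
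\[
\int(h-k)\lesssim\int\big(|\theta|+|z|\,\|D\theta\|\big)h.
\]
It remains to integrate \eqref{eq:pointwise} and to apply Lemma~\ref{lem:poincare}.
\end{proof}

\begin{lemma}\label{lem:poincare}
For $h$ and $\theta$ as in Proposition~\ref{prop:displacement}, $\int|\theta|h\lesssim\int(1+|z|)\|D\theta\|h$.
\end{lemma}

\begin{proof}
This is the usual integration along segments. Normalize $\sup h=1$, so that $\int h\gtrsim1$, and put $z_t=(1-t)x+ty$. By $\int\theta h=0$ and the symmetry $(x,y,t)\mapsto(y,x,1-t)$,
\begin{align*}
\int|\theta|h&\lesssim\iint|\theta(x)-\theta(y)|\,h(x)h(y)\,dx\,dy\\
&\le2\int_0^{1/2}\!\!\iint|x-y|\,\|D\theta(z_t)\|\,h(x)h(y)\,dx\,dy\,dt.
\end{align*}
For $t\le1/2$ we have $|x-y|\le2(|z_t|+|y|)$, and log-concavity gives
\[
h(x)h(y)\le h(z_t)\,h(x)^th(y)^{1-t}\le h(z_t)\sqrt{h(y)}.
\]
Changing variables from $x$ to $z=z_t$ costs a factor of at most $2^d$. Therefore
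\[
\int|\theta|h\lesssim\iint(|z|+|y|)\,\|D\theta(z)\|\,h(z)\sqrt{h(y)}\,dy\,dz,
\]
and $\int(1+|y|)\sqrt{h(y)}\,dy\lesssim1$ by \eqref{eq:john}.
\end{proof}

\subsection{A priori tail estimate}

\begin{proposition}\label{prop:tail}
Let $\mu$ be a centered probability measure that is not supported on a hyperplane. There are $a\in\RR^d$ and a dimensional constant $c_d>0$ such that
\[
\int_{|x-a|\ge L}e^{-\psi_\mu(x)}\,dx\lesssim e^{-c_d\,r(\mu)L}\qquad\text{for all }L>0.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:john}, there are an invertible matrix $A$ and a point $a$ such that the probability density $\rho(x)=|\det A|\,e^{-\psi_\mu(Ax+a)}$ is in John position. By \eqref{eq:john} and \eqref{eq:moments}, $\rho(x)\lesssim e^{-|x|/(6d)}$. Let $w\in S^{d-1}$. Since $\rho$ is unimodal on lines (compare \cite[Lemma~4]{CK}),
\[
r(\mu)\,|Aw|\le\int|\<Aw,y\>|\,d\mu(y)=\int|\partial_w\rho|\le2\int_{w^\perp}\sup_{t\in\RR}\rho(z+tw)\,dz\lesssim1.
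\]
Thus $\|A\|\lesssim1/r(\mu)$. The integral to be estimated is at most $\int_{|x|\ge L/\|A\|}\rho\lesssim e^{-L/(12d\|A\|)}$.
\end{proof}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\omega$ is increasing, and $\omega(st)\le\sqrt s\,\omega(t)$ for $s\ge1$. Since $r\le r(\mu)\le R$, estimate \eqref{eq:BR} follows from \eqref{eq:main}. To prove \eqref{eq:main}, we may take $m=1$, because $\mm(\psi+\log m)=\mm(\psi)/m$. Write $\psi_-=\psi_\mu$, $\psi_+=\psi_\nu$, and
\[
t:=W_1(\mu,\nu)/r(\mu).
\]
The left-hand side of \eqref{eq:main} is at most $2$, so we may assume $t\le1/2$. The functions $y\mapsto|\<w,y\>|$ are $1$-Lipschitz, whence $r(\nu)\ge r(\mu)-W_1(\mu,\nu)\ge r(\mu)/2$. By Proposition~\ref{prop:tail}, after translating $\psi_-$ and $\psi_+$,
\[
\int_{\RR^d\setminus B_L}e^{-\psi_\pm}\le t\qquad\text{for }L:=\frac{C_d}{r(\mu)}\log\frac1t,
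\]
where $C_d$ is a large dimensional constant. Let $f_\pm$ be the probability density proportional to $e^{-\psi_\pm}\mathbf 1_{B_L}$. Then $\|f_\pm-e^{-\psi_\pm}\|_{L^1}\le2t$.

Define the $L$-Lipschitz convex functions
\[
\varphi_\pm(y):=\sup_{x\in B_L}\big(\<x,y\>-\psi_\pm(x)\big)\le\psi_\pm^*(y),\qquad\varphi:=\frac{\varphi_-+\varphi_+}2.
\]
For $x_\pm\in B_L$, we have $\varphi^*\big(\frac{x_-+x_+}2\big)\le\frac12\psi_-(x_-)+\frac12\psi_+(x_+)$. So the log-concave function $h:=e^{-\varphi^*}/(1-t)$ satisfies the midpoint hypothesis of Proposition~\ref{prop:convexity}. To bound its integral, apply Theorem~\ref{thm:CK} to $\psi_-$ and to $\psi_+$, use $\varphi_\pm\le\psi_\pm^*$, and average:
\begin{align*}
\log\int e^{-\varphi^*}&\le\frac12\int(\varphi-\varphi_-)\,d\mu+\frac12\int(\varphi-\varphi_+)\,d\nu\\
&=\frac14\int(\varphi_+-\varphi_-)\,d(\mu-\nu)\le\frac L2\,W_1(\mu,\nu)=\frac{C_d}2\,t\log\frac1t.
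\end{align*}
As $t\le1/2$, this gives $\int h\le1+\delta$ with $\delta\lesssim t\log(1/t)$. Proposition~\ref{prop:convexity} now provides $v\in\RR^d$ such that
\[
\|e^{-\psi_-}-e^{-\psi_+(\,\cdot\,-v)}\|_{L^1}\le4t+\|f_--f_+(\,\cdot\,-v)\|_{L^1}\lesssim\sqrt{t\log(1/t)}\le\omega(t).\qedhere
\]
\end{proof}

\end{document}
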